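\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{eucal}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator*{\colim}{\mathsf{colim}}
\DeclareMathOperator*{\limit}{\mathsf{lim}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\ZEmb}{\mathsf{ZEmb}}
\newcommand{\Psh}{\mathsf{PShv}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\bBar}{\mathsf{Bar}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\Disk}{\mathcal{D}\mathsf{isk}}
\newcommand{\ZDisk}{\mathcal{ZD}\mathsf{isk}}
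\newcommand{\ZMfld}{\mathcal{ZM}\mathsf{fld}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cJ{\mathcal J}\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\cV{\mathcal V}\def\cZ{\mathcal Z}
\def\DD{\mathbb D}\def\EE{\mathbb E}\def\NN{\mathbb N}\def\RR{\mathbb R}
\def\sO{\mathsf O}\def\bDelta{\mathbf\Delta}

\begin{document}

\title{Poincar\'e/Koszul duality from parallel cocores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ayala--Francis duality theorem for zero-pointed manifolds, in which excision is replaced by descent for the complements of parallel cocores.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note proves the Poincar\'e/Koszul duality theorem of Ayala \& Francis \cite{zero} by means of one geometric operation, the removal of parallel cocores from a handlebody. We begin with the theorem and the proofs of it that are already known.

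\smallskip

A zero-pointed manifold $M_\ast$ is obtained from a cobordism by collapsing one end to a point and deleting the other. An augmented $n$-disk algebra $A$ has a factorization homology over $M_\ast$, and this maps to the factorization cohomology of the $n$-fold bar construction of $A$. The theorem says that this map is an equivalence when the target $\infty$-category is suitably Cartesian and $A$ belongs to a Koszul duality. For spectra it is Atiyah duality. For spaces it is the non-abelian Poincar\'e duality of Salvatore \cite{salvatore}, Segal \cite{segallocal}, and Lurie \cite{HA}.

\smallskip

The classical proofs for spaces follow McDuff \cite{mcduff} in using quasifibrations of configuration spaces, and Lurie's goes through Verdier duality. The shortest proof for spaces that we know is in \cite{fact}. It is a deduction from the characterization of factorization homology by $\otimes$-excision, whose proof combines a handle induction with a pushforward formula and a localization theorem for $\infty$-categories of disks. The proof of the general theorem in \cite{zero} uses the stratified versions of these results \cite{aft2}, together with a finality theorem for exiting disks, a recognition principle for loop objects, and a duality for modules over the interval.

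\smallskip

Of all this we keep only the handle induction. Let $C_0,C_1,\dots$ be parallel copies of the cocores of the handles of top index $k\geq 1$ in $M_\ast$. Removing finitely many of them, and at least one, lowers the top index. So it is enough to see that each side of the duality is the colimit of its values on these complements. For homology, which we treat in {\bf Section 2}, the reason is that a finite set of points misses some $C_t$. For cohomology, which we treat in {\bf Section 3}, removing $C_t$ takes the fiber of a map to a connected object. Removing several of them therefore produces the \v{C}ech nerve of an effective epimorphism, and the colimit of that is its base. {\bf Section 1} recalls the definitions. {\bf Section 4}, on which the duality does not depend, obtains from the same descent the existence of the duality map in a general target and its relation to the bar construction.

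\smallskip

The following contains Theorem~1 of \cite{zero} and its precise form, Theorem~3.6.1 there.

\begin{maintheorem}\label{main}
The following hold for smooth $n$-manifolds and $n$-disk algebras, and also for framed $n$-manifolds and $\cE_n$-algebras.
\begin{enumerate}
\item Let $\cV$ be a symmetric monoidal $\infty$-category with sifted colimits and cosifted limits, and let $A$ be an augmented algebra in $\cV$. There is a canonical morphism, natural in the zero-pointed $n$-manifold $M_\ast$,
\[
\PD\colon \int_{M_\ast}A\longrightarrow \int^{M_\ast}\bBar^n A~.
\]
If $\otimes$ distributes over sifted colimits, then $\bBar^nA$ is an augmented coalgebra whose underlying object is the $n$-fold bar construction of $A$.
\item Let $\cA$ be a Koszul duality in a bicomplete Cartesian-sifted $\infty$-category. For every zero-pointed $n$-manifold $M_\ast$, the duality map
\[
\PD\colon \int_{M_\ast}\cA_+\longrightarrow \int^{M_\ast}\cA^+
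\]
is an equivalence. Moreover $\bBar^n\cA_+\simeq\cA^+$, and the morphism in \textup{(1)} is an equivalence for $A=\cA_+$.
\end{enumerate}
\end{maintheorem}

\begin{remark*}
Lowering the handle index by removing parallel cocores is Weiss's method in manifold calculus; see Theorem~5.1 of \cite{weiss}, and \cite{gw}. Descent for covers that contain every finite set is familiar from that subject \cite{bw,kk} and from \S5.5 of \cite{HA}. Lemmas~\ref{shrink} and~\ref{descent} are a form of it, and a similar shrinking argument occurs in \S2.4 of \cite{zero}. The description of cohomology by frame bundles is from \S3.4 of \cite{zero}, and restriction of sections is the fibration used in the classical proofs. Lemma~\ref{unravel} is a form of Segal's unraveling of a category \cite{segal}, and Lemma~\ref{cover} is the usual iterated delooping; compare \S5.2.6 of \cite{HA}. All of these are proved below. The step we have not found elsewhere is to match Weiss's complements with a \v{C}ech nerve, which is what removes excision from the proof.
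\end{remark*}

\subsubsection*{\bf Conventions and cited results}
We use $\infty$-categories as in \cite{HTT}, and regard a topological category as one by way of singular complexes. No result of \cite{zero} is used. Besides the formalism of Kan extensions and the existence and reordering of handle decompositions \cite{milnor}, we rely on three standard facts.
\begin{itemize}
\item[(A)] A topological space is the homotopy colimit of the finite intersections of the members of any open cover (a case of Theorem~A.3.1 of \cite{HA}).
\item[(B)] For a smooth $n$-manifold $O$, the derivative at the origin is a weak equivalence from $\Emb(\RR^n,O)$ to the frame bundle of $O$.
\item[(C)] Let $\cZ$ be a symmetric monoidal $\infty$-category whose unit is final, and let $\cS$ be Cartesian. Symmetric monoidal functors $\cZ\to\cS$ form a full subcategory of all functors, namely those that carry finite tensor products to products by way of the projections (the dual of Proposition~2.4.3.9 of \cite{HA}).
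\end{itemize}
Section~4 uses one more formal fact, which is stated there.

\section{Zero-pointed manifolds}

\noindent
We fix a dimension $n$ and treat the two cases of Theorem~\ref{main} together. Put $H=\sO(n)$ in the unframed case and $H=1$ in the framed case. For a Riemannian $n$-manifold $O$, let $P\to O$ be the following principal $H$-bundle: the orthonormal frame bundle in the unframed case, and $O$ itself in the framed case.

\subsection{Embeddings and negation}
The notions in this section are those of \cite{zero}, described here in terms of cobordisms.

\begin{definition}
Let $\ov M$ be a compact smooth $n$-manifold with interior $M$ and boundary $\partial_L\amalg\partial_R$. Form $\widehat M$ by collapsing $\partial_L$ to a point $0$ and $\partial_R$ to a point $\infty$; an empty set collapses to a new isolated point. The associated \emph{zero-pointed manifold} is $M_\ast=\widehat M\sm\infty$, based at $0$. Its \emph{negation} is $M_\ast^\neg=\widehat M\sm 0$, based at $\infty$. The smooth structure on $M$ is part of the data, but $\ov M$ is not.

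A \emph{zero-pointed embedding} is a based continuous map $f\colon M_\ast\to N_\ast$ that restricts to a smooth open embedding $f^{-1}N\to N$. These form a space $\ZEmb(M_\ast,N_\ast)$, in which convergence to $f$ means compact-open convergence together with $C^\infty$ convergence on compact subsets of $f^{-1}N$.

In the framed case $M$ and $N$ are framed, and $f$ comes with a homotopy from $1$ to $Df$ among maps $f^{-1}N\to\mathsf{GL}_n(\RR)$. These homotopies compose by pointwise multiplication, and we topologize them by convergence on compact subsets.
\end{definition}

We obtain an $\infty$-category $\ZMfld_n$. It is symmetric monoidal under wedge sum, and its unit $\ast$ is a zero object. The finite wedges of copies of $\RR^n_+$, of $(\RR^n)^+$, and of both, span full subcategories $\Disk_{n,+}$, $\Disk_n^+$, and $\ZDisk_n$.

Each isotopy $f_s$ used below starts at the identity, and the open set on which it is an embedding does not grow with $s$. In the framed case we frame it by $u\mapsto Df_{us}$. By (B), in both cases there is an $H$-equivariant weak equivalence
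\begin{equation}\label{jet}
j\colon\Emb(\RR^n,O)\longrightarrow P~.
\end{equation}
It records $f(0)$ and, in the unframed case, the orthogonal factor of the polar decomposition of $Df_0$.

\begin{observation}\label{cone}
A collar of $\partial_L$ gives a \emph{cone neighborhood} $c=\bigl(\partial_L\times[0,1)\bigr)/(\partial_L\times 0)$ of the base point of $M_\ast$. The maps $(x,t)\mapsto(x,\max(t-s,0))$ form a path from the identity of $c$ to the constant map. So $c$ is a zero object of $\ZMfld_n$.
\end{observation}

\begin{lemma}\label{negation}
Negation is an equivalence $\ZMfld_n^{\op}\simeq\ZMfld_n$.
\end{lemma}

\begin{proof}
Consider a diffeomorphism from an open subset of $M$ to an open subset of $N$, and extend it to $f\colon M_\ast\to N_\ast$ by sending all other points to the base point. Since $\widehat N$ is compact, $f$ is continuous if and only if each point $(x,y)\in\widehat M\times\widehat N$ in the closure of the graph of the diffeomorphism lies on that graph, or has $x=\infty$, or has $y=0$. This condition is unchanged on exchanging the two factors and exchanging $0$ with $\infty$. So the inverse diffeomorphism defines $f^\neg\colon N_\ast^\neg\to M_\ast^\neg$; in the framed case, invert the homotopy pointwise. By the inverse function theorem with parameters, the same argument applies to families over a simplex. Finally, $f^{\neg\neg}=f$ and $(gf)^\neg=f^\neg g^\neg$.
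\end{proof}

\subsection{The duality map}\label{sec.map}
By an \emph{augmented algebra} in $\cV$ we mean a symmetric monoidal functor $\Disk_{n,+}\to\cV$, and by an \emph{augmented coalgebra} one from $\Disk_n^+$. This is the form in which they enter the duality theorem in \cite{zero}. The augmentation is the value on $\RR^n_+\to\ast$.

For any functors $A\colon\Disk_{n,+}\to\cV$ and $C\colon\Disk_n^+\to\cV$, \emph{factorization homology} and \emph{cohomology} are the left and right Kan extensions to $\ZMfld_n$:
\[
\int_{M_\ast}A=\colim_{U_+\to M_\ast}A(U_+)~,\qquad\qquad \int^{M_\ast}C=\limit_{M_\ast\to V^+}C(V^+)~.
\]
For $M_\ast=M_+$ the first is the usual $\int_MA$. Indeed, the inclusion $\Disk_{n/M}\to\Disk_{n,+/M_+}$ is final, because it has a left adjoint that discards the disks sent to the base point.

\begin{definition}\label{def.PD}
Let $\cA\colon\ZDisk_n\to\cV$ be a functor, with restrictions $\cA_+$ to $\Disk_{n,+}$ and $\cA^+$ to $\Disk_n^+$. Restrict the unit $\cA\to\int^-\cA^+$ to $\Disk_{n,+}$. The adjoint of the result is the \emph{duality map}
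\[
\PD\colon\int_-\cA_+\longrightarrow\int^-\cA^+~.
\]
For an augmented algebra $A$, let $\bBar^nA$ be the restriction of $\int_-A$ to $\Disk_n^+$. Taking $\cA=\int_-A$ gives the morphism of Theorem~\ref{main}(1).
\end{definition}

\begin{definition}\label{def.koszul}
A symmetric monoidal functor $\cA\colon\ZDisk_n\to\cV$ is a \emph{Koszul duality} if it is both initial among the symmetric monoidal extensions of $\cA_+$ to $\ZDisk_n$ and final among those of $\cA^+$.

An $\infty$-category is \emph{bicomplete Cartesian-sifted} if it has limits and colimits, base change preserves sifted colimits, and groupoid objects are effective. It is given the Cartesian monoidal structure.
\end{definition}

\section{Descent}

\noindent
Let $\cP$ be the poset of nonempty finite subsets $T\subset\NN$, ordered by reverse inclusion. For a sequence of sets $C_0,C_1,\dots$, write $C_T=\bigcup_{t\in T}C_t$.

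\subsection{Shrinking disks}
Let $W$ be an open neighborhood of the base point in a zero-pointed manifold. Zero-pointed embeddings with image in $W$ define a presheaf $\EE(W)=\ZEmb(-,W)$ on $\Disk_{n,+}$. For $U$ a finite disjoint union of copies of $\RR^n$, we call their origins the \emph{centers} of $U$.

\begin{lemma}\label{shrink}
Let $O\subset W$ be open. Among subspaces of $\ZEmb(U_+,W)$, the inclusion
\[
\{f\mid f(U)\subset O\}~\subset~\{f\mid f\text{ sends the centers into }O\}
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
For $s\geq0$ put $\lambda_s(x)=x/\sqrt{1+s^2|x|^2}$. This embeds $\RR^n$ as the ball of radius $1/s$, fixes the origin, and is the identity for $s=0$. Precomposition with $\lambda_s$ on each disk preserves both subspaces. For large $s$ it carries any given compact subset of the second into the first.
\end{proof}

\begin{lemma}\label{descent}
Let $C_0,C_1,\dots$ be pairwise disjoint closed subsets of $W$ that miss the base point. Then $\colim_{T\in\cP}\EE(W\sm C_T)\to\EE(W)$ is an equivalence.
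\end{lemma}

\begin{proof}
Evaluate on $U_+$. The maps that send no center into $C_t$ form an open subset of $\ZEmb(U_+,W)$. These subsets cover, because there are finitely many centers. By Lemma~\ref{shrink}, the intersection of those with $t\in T$ is weakly equivalent to its subspace $\ZEmb(U_+,W\sm C_T)$. Now apply (A).
\end{proof}

\subsection{Removing cocores}
Say that $M_\ast$ has \emph{index at most $k$} if $\ov M$ can be chosen so as to be built from a collar of $\partial_L$ by attaching handles of index at most $k$. Every $M_\ast$ has index at most $n$.

Suppose $M_\ast$ has index at most $k$, with $1\leq k\leq n$. Arrange that the $k$-handles $h_1,\dots,h_r\colon\DD^k\times\DD^{n-k}\to\ov M$ are disjoint and are attached last. Choose distinct points $x_0,x_1,\dots$ in the interior of $\DD^k$, and put
\[
\ov C_t=\bigcup_{i=1}^r h_i\bigl(\{x_t\}\times\DD^{n-k}\bigr)~,\qquad C_t=\ov C_t\sm\partial_R~.
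\]
We call $(C_t)$ a \emph{system of cocores}. The $C_t$ are pairwise disjoint and closed in $M_\ast$, and they miss the base point.

\begin{lemma}\label{drop}
For $T\in\cP$, the complement $M_\ast\sm C_T$ is a zero-pointed manifold of index at most $k-1$.
\end{lemma}

\begin{proof}
Let $Q\subset\DD^k$ be the complement of small disjoint open balls about the points $x_t$, $t\in T$. Replacing each $k$-handle by $Q\times\DD^{n-k}$, and rounding corners, gives a cobordism that presents $M_\ast\sm C_T$. Now $Q$ is built from a collar of $\partial\DD^k$ by attaching $|T|-1$ handles of index $k-1$. So each $k$-handle has been traded for that many $(k-1)$-handles.
\end{proof}

Say that a functor $\Phi$ on $\ZMfld_n$ \emph{satisfies descent} if, for every $M_\ast$ and every system of cocores in it, $\colim_{T\in\cP}\Phi(M_\ast\sm C_T)\to\Phi(M_\ast)$ is an equivalence.

\begin{prop}\label{induction}
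Let $\cV$ be cocomplete, let $\Phi\colon\ZMfld_n\to\cV$ satisfy descent, and let $\Phi_+$ be its restriction to $\Disk_{n,+}$. Then the counit $\int_{M_\ast}\Phi_+\to\Phi(M_\ast)$ is an equivalence for every $M_\ast$.
\end{prop}

\begin{proof}
The functor $\int_-\Phi_+$ is the composite of $\EE$ with the colimit-preserving extension of $\Phi_+$ to presheaves. So it too satisfies descent, by Lemma~\ref{descent}. We induct on the index of $M_\ast$. If the index is $0$, then $M_\ast=c\vee U_+$ with $c$ a cone and $U$ a union of disks. By Observation~\ref{cone} this is equivalent to $U_+$, on which the counit is an equivalence. If the index is positive, choose a system of cocores. The counit for $M_\ast$ is the colimit of the counits for the $M_\ast\sm C_T$, and these are equivalences by Lemma~\ref{drop} and induction.
\end{proof}

\section{Duality}

\noindent
Throughout this section, $\cS$ is a bicomplete Cartesian-sifted $\infty$-category.

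\subsection{\v{C}ech nerves}
A morphism $Y'\to Y$ in $\cS$ is an \emph{effective epimorphism} if $Y$ is the geometric realization of its \v{C}ech nerve. A pointed object $X$ is \emph{connected} if $\ast\to X$ is an effective epimorphism. It is \emph{$m$-connective} if $\Omega^iX$ is connected for $0\leq i<m$.

Base change preserves realizations, and therefore preserves effective epimorphisms. Since $\bDelta^{\op}$ is sifted, it also follows that realization commutes with finite products. So finite products of connected objects are connected. Retracts of $m$-connective objects are $m$-connective, because a retract of an equivalence is an equivalence.

\begin{lemma}\label{unravel}
The functor $\cP\to\bDelta^{\op}$ that gives $T$ its order as a subset of $\NN$ is final.
\end{lemma}

\begin{proof}
We must show, for each $[q]$, that the poset of pairs consisting of a set $T\in\cP$ and a monotone map $T\to[q]$ is weakly contractible. Order $\NN\times[q]$ by declaring $(t,i)<(t',i')$ if $t<t'$ and $i\leq i'$. Taking graphs identifies our poset with that of the nonempty finite chains in $\NN\times[q]$. And $\NN\times[q]$ is weakly contractible, since each finite subset has an upper bound $(t,q)$.
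\end{proof}

\begin{lemma}\label{cech}
Let $Y_0,Y_1,\dots$ be objects of $\cS_{/Y}$, all equivalent to one effective epimorphism $Y'\to Y$. Let $Y_T$ be the product in $\cS_{/Y}$ of the $Y_t$ with $t\in T$. Then $\colim_{T\in\cP}Y_T\to Y$ is an equivalence.
\end{lemma}

\begin{proof}
The diagram $T\mapsto Y_T$ is right Kan extended from the discrete subposet of singletons. So any choice of equivalences $Y_t\simeq Y'$ identifies it with the restriction to $\cP$ of the \v{C}ech nerve of $Y'\to Y$. Apply Lemma~\ref{unravel}.
\end{proof}

\begin{lemma}\label{cover}
For each $m\geq0$ there is a natural map $\tau_mX\to X$ of pointed objects such that $\tau_mX$ is $m$-connective and $\Omega^m\tau_mX\to\Omega^mX$ is an equivalence. The functor $\tau_m$ preserves finite products.
\end{lemma}

\begin{proof}
Let $\tau_0$ be the identity. Given $\tau_{m-1}$, let $\check C_\bullet=(\Omega X)^\bullet$ be the \v{C}ech nerve of $\ast\to X$, and define
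\[
\tau_mX:=|\tau_{m-1}\check C_\bullet|\longrightarrow|\check C_\bullet|\longrightarrow X~.
\]
This functor preserves finite products, since each step of its construction does. Because $\tau_{m-1}$ preserves finite products, $\tau_{m-1}\check C_\bullet$ is a groupoid object with zeroth term $\ast$. By effectivity it is the \v{C}ech nerve of $\ast\to\tau_mX$. Thus $\tau_mX$ is connected, and $\Omega\tau_mX\simeq\tau_{m-1}\Omega X$ over $\Omega X$. Both remaining claims follow by induction.
\end{proof}

\subsection{Factorization cohomology}\label{sec.coh}
Let $\cB\subset\ZMfld_n$ be the full subcategory on $\ast$ and $(\RR^n)^+$. By Lemma~\ref{negation} and~\eqref{jet}, it consists of a zero object and one other object, whose endomorphism monoid is $H_+$. We call a functor $X\colon\cB\to\cS$ with $X(\ast)\simeq\ast$ a \emph{pointed $H$-object}, and write $X$ also for its value on $(\RR^n)^+$, which is a pointed object.

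A pointed topological $H$-space $Z$ likewise defines a functor $\cB\to\Spaces$. Write $\Map^H_\ast(Z,X)$ for the limit of $X$ weighted by $Z$. As a functor of $Z$, it carries homotopy pushouts to pullbacks, and it carries the corepresentable weights $\ast$ and $H_+$ to $\ast$ and $X$. So it carries finite wedges to products and $H_+\wedge S^i$ to $\Omega^iX$. The right Kan extension of $X$ from $\cB$ to $\ZMfld_n$ is
\[
\Gamma_X(M_\ast)=\Map_\ast^H\bigl(\ZEmb(M_\ast,(\RR^n)^+),\,X\bigr)~.
\]

To compute this weight, choose a Riemannian metric on $\ov M$. Let $P$ be the resulting $H$-bundle over $\ov M\sm\partial_L$, and write $P_K$ for its restriction to a subset $K$.

\begin{lemma}\label{frames}
Let $K\subset\ov M\sm\partial_L$ be a compact set containing $\partial_R$ such that $M_\ast\sm K$ is a zero-pointed manifold. There is a weak equivalence of pointed $H$-spaces, natural for inclusions of such $K$,
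\[
\ZEmb\bigl(M_\ast\sm K,(\RR^n)^+\bigr)\longrightarrow P/P_K~.
\]
\end{lemma}

\begin{proof}
The negation of $M_\ast\sm K$ is $N_\ast=(\ov M\sm\partial_L)/K$, and negation turns inclusions into quotient maps. By Lemma~\ref{negation} we may therefore replace the source by $\ZEmb(\RR^n_+,N_\ast)$. Send $f$ to the point $j(f)$ given by the formula~\eqref{jet} if $f(0)\neq\ast$, and to the base point otherwise. This map is equivariant and natural in $K$. It lies over $N_\ast$, by evaluation at $0$, and it is continuous because the projection of $P$ is proper.

Cover $N_\ast$ by $N$ and a cone neighborhood $c$. Over $N$ and over $N\cap c$ the map is a weak equivalence, by Lemma~\ref{shrink} and~\eqref{jet}. Over $c$ the source is weakly contractible, by Lemma~\ref{shrink} and Observation~\ref{cone}, and the target is a cone. We conclude by (A).
\end{proof}

Taking $K=\partial_R$, we find that $\Gamma_X$ carries finite wedges to products and that $\Gamma_X(\RR^n_+)\simeq\Omega^nX$. By (C), then, $\Gamma_X$ is symmetric monoidal. We write $\Omega^nX$ also for the augmented algebra obtained by restricting it to $\Disk_{n,+}$.

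\begin{prop}\label{cohdescent}
If $X$ is $n$-connective, then $\Gamma_X$ satisfies descent.
\end{prop}

\begin{proof}
Fix a system of cocores in $M_\ast$, with $r$ handles of index $k\geq1$, and trivialize $P$ over each of these handles. Let $Z$ be the wedge of $r$ copies of $H_+\wedge(\DD^{n-k}/\partial\DD^{n-k})$. The inclusion of $\ov C_t$ defines a pointed $H$-map $i_t\colon Z\to P/P_{\partial_R}$. These maps are all $H$-homotopic, as one sees by moving $x_t$ along a path in the interior of $\DD^k$. The $\ov C_t$ are disjoint neat submanifolds, so there is a cofiber sequence, strictly natural in $T$,
\[
\bigvee_{t\in T}Z\longrightarrow P/P_{\partial_R}\longrightarrow P/P_{\partial_R\cup\ov C_T}~.
\]
Apply $\Map^H_\ast(-,X)$, and put $Y=\Gamma_X(M_\ast)$ and $B=(\Omega^{n-k}X)^r$. By Lemma~\ref{frames} we obtain pullback squares, natural in $T$,
\[
\xymatrix{
\Gamma_X(M_\ast\sm C_T)\ar[rr]\ar[d]&&\ast\ar[d]\\
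Y\ar[rr]^-{(i_t^\ast)_{t\in T}}&&\prod_{t\in T}B~.
}
\]
That is, $\Gamma_X(M_\ast\sm C_T)$ is the product over $Y$ of the fibers $Y_t$ of the maps $i_t^\ast\colon Y\to B$. These maps are homotopic, so the $Y_t$ are equivalent over $Y$. Since $n-k<n$, the object $B$ is connected, so its base change $Y_t\to Y$ is an effective epimorphism. Lemma~\ref{cech} now applies.
\end{proof}

\subsection{Non-abelian Poincar\'e duality}
Propositions~\ref{induction} and~\ref{cohdescent} together give the following.

\begin{theorem}\label{napd}
For each $n$-connective pointed $H$-object $X$ of $\cS$ and each zero-pointed $n$-manifold $M_\ast$, the counit is an equivalence
\[
\int_{M_\ast}\Omega^nX~\xrightarrow{~\simeq~}~\Gamma_X(M_\ast)\simeq\Map_\ast^H\bigl(P/P_{\partial_R},X\bigr)~.
\]
\end{theorem}

It remains to see that every Koszul duality is of this form.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
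Let $\cA$ be a Koszul duality in $\cS$, and let $X$ be its restriction to $\cB$. Both $\cA^+$ and $\Gamma_X$ carry finite wedges to products, and they agree on $(\RR^n)^+$. So the unit $\cA^+\to\Gamma_X$ is an equivalence on $\Disk_n^+$. Right Kan extensions compose, and therefore $\int^-\cA^+\simeq\Gamma_X$.

The restriction of $\Gamma_X$ to $\ZDisk_n$ is a right Kan extension of $\cA^+$, so it is final among all extensions of $\cA^+$. Being symmetric monoidal, it is final among the symmetric monoidal ones, by (C). So is $\cA$. Thus the unit $\cA\to\Gamma_X$ is an equivalence on $\ZDisk_n$, and $\PD$ is identified with the counit $\int_-\Omega^nX\to\Gamma_X$.

Now apply Lemma~\ref{cover} to the values of $X$. The map $\Gamma_{\tau_nX}\to\Gamma_X$ is an equivalence on $\Disk_{n,+}$. So on $\ZDisk_n$ it is a map to $\cA$ from another symmetric monoidal extension of $\cA_+$. Since $\cA$ is initial among these, this map has a section. Evaluating on $(\RR^n)^+$ exhibits $X$ as a retract of $\tau_nX$. Hence $X$ is $n$-connective, and $\PD$ is an equivalence by Theorem~\ref{napd}.

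Finally, the restriction of $\PD$ to $\Disk_n^+$ is an equivalence $\bBar^n\cA_+\simeq\cA^+$. By adjunction, $\PD$ factors as
\[
\int_{M_\ast}\cA_+\longrightarrow\int^{M_\ast}\bBar^n\cA_+\xrightarrow{~\simeq~}\int^{M_\ast}\cA^+~,
\]
where the first arrow is the morphism of Theorem~\ref{main}(1). So that morphism is an equivalence too.
\end{proof}

\begin{remark}
Apart from the existence of limits and colimits, we have used only that base change preserves geometric realizations and that group objects are effective. In particular we did not need $\cS$ to be an $\infty$-topos, which is the hypothesis of the interval duality in \S3.5 of \cite{zero}.
\end{remark}

\section{The bar construction}

\noindent
We prove Theorem~\ref{main}(1). The morphism was constructed in Definition~\ref{def.PD}. What remains is that the (co)limits in it exist, that $\bBar^nA$ is a coalgebra, and that it deserves its name. Abbreviate $\cD=\Disk_{n,+}$.

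\subsection{Siftedness}
We use the following form of Quillen's Theorem~A (Theorem~4.1.3.1 of \cite{HTT}). For a presheaf $E$ on a small $\infty$-category $\cZ$, a functor $\cJ\to\cZ_{/E}$ is final if and only if it exhibits $E$ as a colimit of representables. This is the same statement because $\Psh(\cZ_{/E})\simeq\Psh(\cZ)_{/E}$.

\begin{lemma}\label{sifted}
The $\infty$-category $\cD_{/M_\ast}$ is sifted, and the wedge sum functor $\cD_{/M_\ast}\times\cD_{/N_\ast}\to\cD_{/M_\ast\vee N_\ast}$ is final.
\end{lemma}

\begin{proof}
Let $\Phi(M_\ast)$ be the presheaf $\EE(M_\ast)\boxtimes\EE(M_\ast)$ on $\cD\times\cD$. A pair of embeddings involves only finitely many centers, so the proof of Lemma~\ref{descent} shows that $\Phi$ satisfies descent. By Proposition~\ref{induction}, $\Phi(M_\ast)$ is the colimit over $U_+\to M_\ast$ of the representables $\Phi(U_+)$. This says that the diagonal of the nonempty $\infty$-category $\cD_{/M_\ast}$ is final.

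By Lemma~\ref{descent}, the functor $\EE(-\vee-)$ satisfies descent in each variable. Applying Proposition~\ref{induction} twice exhibits $\EE(M_\ast\vee N_\ast)$ as the colimit of the representables $\EE(U_+\vee V_+)$ over $\cD_{/M_\ast}\times\cD_{/N_\ast}$. This is the second claim.
\end{proof}

So factorization homology exists when $\cV$ has sifted colimits. By Lemma~\ref{negation}, factorization cohomology exists when $\cV$ has cosifted limits.

Suppose from now on that $\otimes$ distributes over sifted colimits in $\cV$. We use the following formal fact (Lemma~2.16 of \cite{aft2}). Let $\cD\subset\cM$ be a small full symmetric monoidal subcategory for which each $\cD_{/M}$ is sifted and each $\cD_{/M}\times\cD_{/N}\to\cD_{/M\otimes N}$ is final. Then the left Kan extension to $\cM$ of a symmetric monoidal functor $\cD\to\cV$ is canonically symmetric monoidal. By Lemma~\ref{sifted}, therefore, $\int_-A$ is symmetric monoidal. Its restriction $\bBar^nA$ to $\Disk_n^+$ is thus an augmented coalgebra.

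\subsection{Grids}
The framed category $\Disk^{\fr}_{1,+}$ has mapping spaces with contractible components, so it is equivalent to an ordinary category. It contains a simplicial object $\beta_\bullet$, in which $\beta_p$ consists of $p$ intervals. Inner faces merge adjacent intervals, outer faces send the first or last interval to the base point, and degeneracies insert an interval. An augmented associative algebra carries $\beta_\bullet$ to its simplicial bar construction. The $n$-fold bar construction of $A$ is the colimit of the resulting $n$-fold simplicial object
\[
([p_1],\dots,[p_n])\longmapsto A(\beta_{p_1}\wedge\dots\wedge\beta_{p_n})\simeq A^{\otimes p_1\cdots p_n}~.
\]

\begin{prop}
This colimit is canonically equivalent to $\int_{(\RR^n)^+}A$.
\end{prop}

\begin{proof}
Choose $x_0<x_1<\cdots$ in $(-1,1)$. For $T\in\cP$, let $J_T$ be the union of the bounded components of $\RR\sm\{x_t\mid t\in T\}$. For $T'\supset T$, map $(J_{T'})_+\to(J_T)_+$ by including the intervals that lie in $J_T$ and sending the others to the base point. This functor $\cP\to\Disk_{1,+}^{\fr}$ is the restriction of $\beta_\bullet$ along $\cP\to\bDelta^{\op}$.

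For $\mathbf T=(T_1,\dots,T_n)\in\cP^n$, put $J_{\mathbf T}=J_{T_1}\times\dots\times J_{T_n}$. Let $W_{\mathbf T}\subset(\RR^n)^+$ be the complement of the grid
\[
\bigl\{y\in[-1,1]^n\mid y_i=x_t\text{ for some }i\text{ and some }t\in T_i\bigr\}~.
\]
Applying Lemma~\ref{descent} once for each coordinate gives $\EE((\RR^n)^+)\simeq\colim_{\mathbf T}\EE(W_{\mathbf T})$.

The subset $J_{\mathbf T}\subset W_{\mathbf T}$ is open and closed. Collapsing its complement is a retraction $W_{\mathbf T}\to(J_{\mathbf T})_+$, natural in $\mathbf T$. On the $i$th coordinate line, choose a flow that fixes the convex hull of $\{x_t\mid t\in T_i\}$ pointwise and carries the other points monotonically to $\pm\infty$. The product of these flows preserves $W_{\mathbf T}$. As time runs over $[0,\infty]$, it is a path of zero-pointed embeddings from the identity to the retraction. So $\EE(W_{\mathbf T})\to\EE((J_{\mathbf T})_+)$ is an equivalence.

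Thus $\EE((\RR^n)^+)$ is the colimit over $\cP^n$ of the presheaves represented by the $(J_{\mathbf T})_+$. The corresponding functor $\cP^n\to\cD_{/(\RR^n)^+}$ is therefore final, as is $\cP^n\to(\bDelta^{\op})^n$ by Lemma~\ref{unravel}. Hence
\[
\int_{(\RR^n)^+}A~\simeq~\colim_{\mathbf T\in\cP^n}A\bigl((J_{\mathbf T})_+\bigr)~\simeq~\colim_{(\bDelta^{\op})^n}A(\beta_\bullet\wedge\dots\wedge\beta_\bullet)~.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
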